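\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lb}{\overline{\mathcal{L}}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Or}{\mathrm{Or}\,}

\title{A Short Proof of the Fibration Theorem\\ for Morse Homology with DG Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
The fibration theorem of Barraud, Damian, Humili\`ere and Oancea states that the Morse complex of a closed manifold, twisted by chains on the fiber of a Hurewicz fibration, computes the homology of the total space and the Leray--Serre spectral sequence. Their proof rests on the fact that the compactified unstable manifolds are discs forming a CW decomposition. We give a proof that uses no manifold or cell structure on these compactifications. The comparison map is given by a cone formula, and a degree count at one point of each unstable sphere shows that it is an isomorphism on the first page. The argument works over $\Z$ and for arbitrary Morse data, so that invariance of the homology becomes a corollary.

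\section{Introduction and main results}

Let $X$ be a closed connected manifold with basepoint $\star$, and let $C_*(\Omega X)$ be the algebra of cubical chains on its Moore loops. Barraud, Damian, Humili\`ere and Oancea~\cite{BDHO} call a right DG module over this algebra a \emph{DG local system}, and they define Morse homology with coefficients in any such module $\cF$. This paper gives a simpler proof of their main theorem, which computes this homology when $\cF$ comes from a fibration.

\medskip
{\it The Morse complex with DG coefficients.} A set $\Xi$ of Morse data, recalled in~\S\ref{sec:complex}, includes a Morse--Smale pair $(f,\xi)$. By a construction going back to Barraud and Cornea~\cite{BC}, the broken trajectories between critical points $x$ and $y$ define a chain $m_{x,y}\in C_{|x|-|y|-1}(\Omega X)$, where $|\cdot|$ is the Morse index. These chains determine the complex
\begin{equation}\label{eq:differential}
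C_*(X,\Xi;\cF)=\cF\otimes\langle\Crit(f)\rangle,\qquad
\p(\alpha\otimes x)=\p\alpha\otimes x+(-1)^{|\alpha|}\sum_y\alpha\cdot m_{x,y}\otimes y .
\end{equation}
The elements $\alpha\otimes x$ with $|x|\le p$ span the $p$-th step of its \emph{index filtration}.

\medskip
{\it Fibrations.} If $E\to X$ is a Hurewicz fibration with fiber $F$, transport along loops makes $C_*(F)$ a DG local system (see~\S\ref{sec:lifting}). The following is~\cite[Theorem~A]{BDHO}.

\medskip\noindent
{\bf Theorem A (Fibration theorem).} {\it For every Hurewicz fibration $F\hookrightarrow E\to X$ and every set of Morse data $\Xi$, there exists a chain map
\[
\Psi:C_*(X,\Xi;C_*(F))\longrightarrow C_*(E)
\]
that carries the spectral sequence of the index filtration isomorphically onto the Leray--Serre spectral sequence. In particular, $\Psi$ is a quasi-isomorphism.}

\medskip
The precise form, with an isomorphism from the first page on, is Theorem~\ref{thm:main} below.

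\medskip
{\it Earlier proofs.} With $\Z/2$ coefficients the result is due to Barraud and Cornea~\cite{BC} for the path-loop fibration, and to Charette~\cite{Charette} in general. The integral statement is proved in~\cite[\S7.3]{BDHO}. All three proofs build $\Psi$ from fundamental chains of the compactified unstable manifolds $\overline W^u(x)$. They need to know that these spaces are manifolds with boundary, that they are homeomorphic to discs, and that they give a CW decomposition of $X$. Over $\Z$ one must also compute the orientations of their boundary faces. These are substantial results; see Qin~\cite{Qin} for proofs and Abbondandolo--Majer~\cite{AM} for their history. Moreover, the comparison in~\cite{Charette,BDHO} is made for special data, with a single minimum in particular. Other data are then reached through continuation maps.

\medskip
{\it Cones instead of cells.} Our proof uses none of these results about $\overline W^u(x)$, and no continuation maps. They are replaced by two observations about the space $D_x$ of initial segments of broken trajectories leaving $x$.
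\begin{enumerate}
\item Shortening paths contracts $D_x$. If $\kappa$ is the resulting cone operator, the recursion $s_x=\kappa\big(\sum_y s_{x,y}s_y\big)$ produces the chains needed to define $\Psi$. Here the $s_{x,y}$ are the given chains on the trajectory spaces.
\item The first page depends only on the part of $s_x$ near $x$. When all paths are cut off at a small sphere around $x$, each term $s_{x,y}s_y$ with $|y|>0$ becomes degenerate and vanishes. The remaining terms cover a generic point of the sphere exactly once. Hence $s_x$ has degree $\pm1$ at $x$.
\end{enumerate}
Beyond the definition of the complex, the only Morse theory we need is the classical handle decomposition, stated as Theorem~\ref{thm:handles}.

\medskip
{\it Tor and invariance.} Since all data are treated at once, invariance follows from Theorem~A.

\medskip\noindent
{\bf Corollary B.} {\it For every $\Xi$, the complex $C_*(X,\Xi;C_*(\Omega X))$ is a semi-free resolution of the trivial $C_*(\Omega X)$-module $\Z$. For every DG local system $\cF$, the chain homotopy type of $C_*(X,\Xi;\cF)$ is independent of $\Xi$, and its homology is $\mathrm{Tor}_*^{C_*(\Omega X)}(\cF,\Z)$.}

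\medskip
These statements are also in~\cite{BDHO}, where invariance is proved separately in Chapter~6. We do not revisit the results of that book on functoriality and duality.

\medskip
{\it Sources and related work.} As a set, $D_x$ is the compactified unstable manifold of~\cite{Latour,BC}. Its description by paths, the equation $\p s_x=\sum_y s_{x,y}s_y$, and the shape of the formula for $\Psi$ come from~\cite{BC,Charette,BDHO}. Solving such equations by a contraction is the method of acyclic models~\cite{EM}, which Brown~\cite{Brown} used for his twisting cochain. Comparing Morse and singular homology by a handle filtration follows Milnor~\cite[\S7]{Milnor-h}. The vanishing of degenerate cubes and the correcting path in~\eqref{eq:q} are used for other purposes in~\cite[\S6.3 and \S10.1]{BDHO}. Our contribution is the combination of (1) and (2), that is, Propositions~\ref{prop:cone} and~\ref{prop:degree}.

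Among more recent works, Riegel~\cite{Riegel} proves a Morse--Novikov version of Theorem~A, and Clivio--Riegel~\cite{CR} apply the theory to string topology. Fourel~\cite{Fourel} identifies the Morse flow category with an $\infty$-category of exit paths, and plans to describe the Morse complex with DG coefficients as a homotopy colimit in that setting.

\medskip
{\it Structure of the paper.} Section~\ref{sec:complex} recalls the definitions. The two observations are proved in~\S\ref{sec:truncated}, Theorem~A in~\S\ref{sec:fibrations}, and Corollary~B in~\S\ref{sec:resolutions}.

\section{The Morse complex with DG coefficients}\label{sec:complex}

\subsection{Chains and paths}

We write $C_*$ for normalized cubical chains. Thus a singular cube is set to zero if it is \emph{degenerate}, meaning independent of at least one coordinate, and
\[
\p\sigma=\sum_i(-1)^{i-1}\big(\sigma|_{t_i=1}-\sigma|_{t_i=0}\big).
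\]
The cross product of cubes is associative and satisfies the Leibniz rule. We work over $\Z$. The chains on $F$ and $E$ may be taken over any commutative ring without changing the proof.

A \emph{path} is a Moore path $\gamma:[0,\ell(\gamma)]\to X$, and $\ell(\gamma)\ge0$ is its \emph{length}. We write $\ev(\gamma)$ for the endpoint, $\bar\gamma$ for the reversed path, $\gamma\delta$ for concatenation, and
\[
\gamma^t=\gamma|_{[0,\,t\ell(\gamma)]},\qquad t\in[0,1],
\]
for truncation. All these operations are continuous. Concatenation induces an associative product on chains of composable paths, which we also write as juxtaposition.

\subsection{The twisting cocycle}

We follow~\cite[\S5.2]{BDHO}. Let $f$ be a Morse function and let $\xi$ be a negative pseudo-gradient in the sense of~\cite{AD}. This means that $df(\xi)<0$ away from $\Crit(f)$, and that each critical point $x$ has a chart with coordinates $(u,v)$ in which
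\[
f=f(x)-\|u\|^2+\|v\|^2,\qquad \xi=(2u,-2v).
\]
Assume that the unstable manifolds $W^u(x)$ and the stable manifolds $W^s(y)$ meet transversely.

For $|x|>|y|$, let $\cL(x,y)$ be the manifold of unparametrized trajectories from $x$ to $y$. It has dimension $|x|-|y|-1$. Adding broken trajectories gives a compact manifold with corners $\Lb(x,y)$, with interior $\cL(x,y)$ and faces $\Lb(x,z)\times\Lb(z,y)$; see~\cite{Latour} or~\cite[Theorem~3.3]{Qin}. Choose orientations of the unstable manifolds, and orient $\cL(x,y)$ by
\begin{equation}\label{eq:orientation}
\big(\Or\cL(x,y),\,-\xi,\,\Or W^u(y)\big)=\Or W^u(x).
\end{equation}
When $|y|=0$, the orientation of the point $W^u(y)$ is a sign, denoted $o_y$.

We parametrize each $\lambda\in\Lb(x,y)$ so that $f(\lambda(t))=f(x)-t$. This embeds $\Lb(x,y)$ in the space of paths, and the inclusion of a face becomes concatenation.

\begin{definition}\label{def:system}
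A \emph{representing chain system} is a family of chains $s_{x,y}\in C_{|x|-|y|-1}(\Lb(x,y))$, for $|x|>|y|$, such that $s_{x,y}$ represents the fundamental class relative to the boundary and
\begin{equation}\label{eq:MC}
\p s_{x,y}=\sum_z(-1)^{|x|-|z|}s_{x,z}s_{z,y}.
\end{equation}
We put $s_{x,y}=0$ if $|x|\le|y|$.
\end{definition}

A set of \emph{Morse data} $\Xi$ consists of $f$, $\xi$, the orientations, a representing chain system, an embedded tree $\cY$ containing $\star$ and $\Crit(f)$, and a based homotopy inverse $\theta$ of the projection $X\to X/\cY$. Let $g:X\to X$ be this projection followed by $\theta$. We use only that
\[
g(\Crit(f))=\{\star\}\qquad\text{and}\qquad g\simeq\mathrm{Id}_X .
\]
Composition with $g$ turns trajectories into loops. The \emph{twisting cocycle} is $m_{x,y}=g_*s_{x,y}$, and the Morse complex is defined by~\eqref{eq:differential}.

\begin{remark}
The system $(s_{x,y})$ is part of the hypothesis of Theorem~A. For completeness we recall from~\cite{BC,BDHO} why one exists. The boundary and product orientations of the face $\Lb(x,z)\times\Lb(z,y)$ differ by $(-1)^{|x|-|z|}$~\cite[Theorem~3.6]{Qin}. By induction on $|x|-|y|$, the right side of~\eqref{eq:MC} is therefore a fundamental cycle of $\p\Lb(x,y)$. So is the boundary of any relative fundamental cycle of $\Lb(x,y)$. Correcting that relative cycle by a chain in $\p\Lb(x,y)$ gives $s_{x,y}$.
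\end{remark}

\section{Chains of truncated trajectories}\label{sec:truncated}

\subsection{Handles}

Part (a) of the next statement is Smale's rearrangement theorem~\cite[Theorem~B]{Smale}; see also~\cite[\S4]{Milnor-h}. Part (b) is~\cite[Theorem~3.14]{Milnor-h}, in the form for several critical points on one level given at the end of \S3 there.

\begin{theorem}[Smale, Milnor]\label{thm:handles}
{\rm(a)} There is a Morse function $h$ with the same critical points as $f$, such that $dh(\xi)<0$ away from $\Crit(f)$ and $h=f-f(x)+|x|$ near each critical point $x$.

{\rm(b)} For $0<\eps<1$ put
\[
X_p=\{h\le p+1-\eps\},\qquad B_x=W^u(x)\cap\{h\ge|x|-\eps\}.
\]
Then $B_x$ is a closed disc of dimension $|x|$, which meets $X_{|x|-1}$ in its boundary sphere $S_x$. The union $X_{p-1}\cup\bigcup_{|x|=p}B_x$ is a deformation retract of $X_p$.
\end{theorem}

Note that $X_{-1}=\emptyset$ and $X_{\dim X}=X$. The function $h$ serves only to filter $X$; the data $\Xi$ are unchanged. We fix $\eps$ so small that $B_x=\{v=0,\ \|u\|^2\le\eps\}$ in the chart at each $x$.

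\subsection{The cone construction}

Let $D_x$ be the space of all paths $\lambda^t$ with $\lambda\in\Lb(x,y)$ for some $y$ and $t\in[0,1]$, together with the path $1_x$ of length zero at $x$. It is topologized as a subspace of the space of paths. Let $D'_x\subset D_x$ consist of the paths of length at least $\eps$.

\begin{lemma}\label{lem:D}
{\rm(a)} If $\lambda\in\Lb(x,y)$ and $\gamma\in D_y$, then $\lambda\gamma\in D'_x$.

{\rm(b)} The endpoint map sends $(D_x,D'_x)$ into $(X_{|x|},X_{|x|-1})$.

{\rm(c)} The endpoint map identifies the paths in $D_x$ of length at most $\eps$ with the disc $B_x$. Under this identification, cutting paths off at time $\eps$ is a deformation retraction of pairs
\[
r:(D_x,D'_x)\to(B_x,S_x).
\]
\end{lemma}

\begin{proof}
A broken trajectory from $x$ begins with a radius $t\mapsto(\sqrt t\,w,0)$ of $B_x$, where $\|w\|=1$, and it reaches $S_x$ at time $\eps$. Since broken trajectories can be concatenated, (a) follows. Since $h$ decreases along trajectories, (b) follows.

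Every radius occurs, because every trajectory converges to a critical point. So the paths of length at most $\eps$ are exactly the radial segments from $x$ to the points of $B_x$, and they depend continuously on their endpoints. The deformation in (c) decreases the length of $\gamma$ linearly from $\ell(\gamma)$ to $\min(\ell(\gamma),\eps)$. It preserves $D'_x$.
\end{proof}

Define $\kappa:C_k(D_x)\to C_{k+1}(D_x)$ on cubes by
\[
(\kappa\sigma)(t,t_1,\dots,t_k)=\sigma(t_1,\dots,t_k)^t .
\]
This takes degenerate cubes to degenerate cubes. The face $t=1$ of $\kappa\sigma$ is $\sigma$. The face $t=0$ is the constant cube at $1_x$, which vanishes if $k>0$. The other faces contribute $-\kappa\p\sigma$ to the boundary. Hence
\begin{equation}\label{eq:cone}
\p\kappa c=c\qquad\text{for every reduced cycle }c,
\end{equation}
where a reduced cycle of degree $0$ is a chain whose coefficients sum to zero.

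We define $s_x\in C_{|x|}(D_x)$ recursively by
\[
s_x=o_x\,1_x\quad\text{if }|x|=0,\qquad\qquad
s_x=\kappa\Big(\sum_y s_{x,y}s_y\Big)\quad\text{if }|x|>0 .
\]

\begin{proposition}\label{prop:cone}
For every critical point $x$ we have $\p s_x=\sum_y s_{x,y}s_y$.
\end{proposition}

\begin{proof}
We use induction on $|x|$. Both sides vanish if $|x|=0$. Otherwise, by~\eqref{eq:cone}, it suffices to show that $c=\sum_y s_{x,y}s_y$ is a reduced cycle.

If $|x|=1$, then $c$ consists of the two trajectories leaving $x$. By~\eqref{eq:orientation}, the coefficient of each in $c$ is $+1$ if $-\xi$ agrees along it with the orientation of the line $W^u(x)$, and $-1$ otherwise. The field $\xi$ points in opposite directions on the two halves of this line, so the coefficients sum to zero.

If $|x|>1$, then~\eqref{eq:MC}, the Leibniz rule and the induction hypothesis give
\[
\p c=\sum_{z,y}(-1)^{|x|-|z|}s_{x,z}s_{z,y}s_y+\sum_{z,y}(-1)^{|x|-|z|-1}s_{x,z}s_{z,y}s_y=0.\qedhere
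\]
\end{proof}

\subsection{The degree count}

By Proposition~\ref{prop:cone} and Lemma~\ref{lem:D}(a), the chain $s_x$ is a cycle relative to $D'_x$. Let $[B_x]$ denote the fundamental class of the pair $(B_x,S_x)\subset(D_x,D'_x)$.

\begin{proposition}\label{prop:degree}
We have $[s_x]=\pm[B_x]$ in $H_{|x|}(D_x,D'_x)$.
\end{proposition}

\begin{proof}
Put $p=|x|$. The case $p=0$ holds by definition, so let $p>0$. By Lemma~\ref{lem:D}(c), we must show that $r_*s_x$ generates $H_p(B_x,S_x)\cong\Z$.

For $\lambda\in\Lb(x,y)$ and $\gamma\in D_y$, the point $r(\lambda\gamma)=\lambda(\eps)$ does not depend on $\gamma$. Thus every cube of $r_*(s_{x,y}s_y)$ is independent of its last $|y|$ coordinates, and it vanishes if $|y|>0$. Therefore
\begin{equation}\label{eq:minima}
\p(r_*s_x)=\sum_{|y|=0}o_y\,r_*s_{x,y}\qquad\text{in }C_{p-1}(S_x).
\end{equation}

The sphere $S_x$ is the finite union of the submanifolds $S_x\cap W^s(y)$, which have codimension $|y|$. Those of positive codimension cannot cover it. So there is a point $b\in S_x$ whose trajectory $\lambda_b$ ends at a critical point $y_0$ of index $0$. No trajectory leaves $y_0$. Hence $\lambda_b$ is the only trajectory from $x$, broken or not, that $r$ sends to $b$.

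It follows that the terms of~\eqref{eq:minima} with $y\ne y_0$ lie in $S_x\setminus\{b\}$. Moreover, $r$ maps the interior $\cL(x,y_0)$ homeomorphically onto the open neighborhood $S_x\cap W^s(y_0)$ of $b$. By excision it induces an isomorphism
\[
H_{p-1}\big(\Lb(x,y_0),\,\Lb(x,y_0)\setminus\{\lambda_b\}\big)\longrightarrow H_{p-1}(S_x,S_x\setminus\{b\})\cong\Z .
\]
The fundamental chain $s_{x,y_0}$ generates the group on the left. So the boundary homomorphism $H_p(B_x,S_x)\to H_{p-1}(S_x,S_x\setminus\{b\})$ sends $[r_*s_x]$ to a generator. Both groups are infinite cyclic, so $[r_*s_x]$ is itself a generator.
\end{proof}

\section{Fibrations}\label{sec:fibrations}

Let $\pi:E\to X$ be a Hurewicz fibration. Write $F=\pi^{-1}(\star)$, and $E_A=\pi^{-1}(A)$ for $A\subset X$. The first two subsections collect standard facts.

\subsection{Lifting functions}\label{sec:lifting}

A \emph{transitive lifting function} assigns continuously, to a point $e\in E$ and a path $\gamma$ starting at $\pi(e)$, a point $e\cdot\gamma$ over $\ev(\gamma)$. One requires that $e\cdot\gamma=e$ when $\ell(\gamma)=0$, and that
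\[
(e\cdot\gamma)\cdot\delta=e\cdot(\gamma\delta).
\]
We use the same dot for the induced operation on chains. Its restriction to loops is the module structure on $C_*(F)$.

Every Hurewicz fibration is fiber homotopy equivalent to one with such a function: take the pairs $(e,\gamma)$ with $\gamma(0)=\pi(e)$, project to $\ev(\gamma)$, and lift by concatenation~\cite[\S3]{May}. As in~\cite[\S7.1]{BDHO}, the DG local system of a fibration is defined through a model with a transitive lifting function. A fiber homotopy equivalence induces isomorphisms in homology over every subset of $X$. After composing $\Psi$ with one, we may therefore assume that $E$ is itself such a model.

\begin{lemma}\label{lem:trivialization}
Let $B\subset X$, and let $\delta_b$ be a path from $\star$ to $b$ depending continuously on $b\in B$. Then the map $F\times B\to E_B$, $(a,b)\mapsto a\cdot\delta_b$, is a fiber homotopy equivalence.
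\end{lemma}

\begin{proof}
An inverse sends a point $e$ over $b$ to $(e\cdot\bar\delta_b,b)$. Indeed, for any $e$ and any path $\gamma$ from $\pi(e)$, the points $(e\cdot\gamma^t)\cdot\overline{\gamma^t}$ join $e$ to $(e\cdot\gamma)\cdot\bar\gamma$ within one fiber, continuously in $(t,e,\gamma)$. Taking $\gamma=\delta_b$ and $\gamma=\bar\delta_b$ gives the two homotopies.
\end{proof}

\subsection{The Leray--Serre spectral sequence}

Let $k:K\to X$ be a homotopy equivalence from a CW complex. The \emph{Leray--Serre spectral sequence} is obtained by filtering $C_*(k^*E)$ by the preimages of the skeleta $K^p$. From the second page on it is independent of $(K,k)$.

\begin{lemma}\label{lem:serre}
{\rm(a)} From the first page on, the spectral sequence of the filtration $C_*(E_{X_p})$ is the Leray--Serre spectral sequence, for a CW model of $X$ with one cell for each critical point.

{\rm(b)} The inclusions induce an isomorphism $\bigoplus_{|x|=p}H_*(E_{B_x},E_{S_x})\to H_*(E_{X_p},E_{X_{p-1}})$.
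\end{lemma}

\begin{proof}
Pulling a fibration back along a homotopy equivalence does not change the homology of its total space. Indeed, the map of total spaces is a weak equivalence by the homotopy exact sequences. We use this in both parts. Put $Z=X_{p-1}\cup\bigcup_{|x|=p}B_x$, which is a deformation retract of $X_p$.

(a) Suppose that a homotopy equivalence $k:K^{p-1}\to X_{p-1}$ has been constructed, with inverse $k'$. Form $K^p$ by attaching the discs $B_x$ with $|x|=p$ along the maps $k'|_{S_x}$. Since $kk'|_{S_x}$ is homotopic to the inclusion, $k$ extends to a homotopy equivalence $K^p\to Z\subset X_p$~\cite[Lemmas~3.6 and~3.7]{Milnor}. The resulting map $k^*E\to E$ is filtered. It is a homology isomorphism on every step of the filtration, hence an isomorphism on the first page.

(b) We may replace $X_p$ by $Z$. Let $Z'$ be $Z$ with the centers of the discs removed. Radial retraction allows us to replace $X_{p-1}$ by $Z'$, and $S_x$ by $B_x\setminus\{x\}$. The claim then follows by excision.
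\end{proof}

\subsection{Proof of the fibration theorem}

\begin{theorem}\label{thm:main}
There is a chain map $\Psi:C_*(X,\Xi;C_*(F))\to C_*(E)$ that sends the $p$-th step of the index filtration into $C_*(E_{X_p})$. It induces isomorphisms on all pages from the first on, and in homology.
\end{theorem}

By Lemma~\ref{lem:serre}(a), this proves Theorem~A.

\begin{proof}
{\it Step 1. The chain map.} A homotopy from $g$ to the identity provides paths $\eta_b$ from $g(b)$ to $b$, depending continuously on $b\in X$. For $\gamma\in D_x$ put
\begin{equation}\label{eq:q}
q(\gamma)=(g\circ\gamma)\,\eta_{\ev(\gamma)} .
\end{equation}
This is a path from $\star$ to $\ev(\gamma)$. For $\lambda\in\Lb(x,y)$ and $\gamma\in D_y$ we have $q(\lambda\gamma)=(g\circ\lambda)\,q(\gamma)$. By Proposition~\ref{prop:cone}, the chains $m_x=q_*s_x$ therefore satisfy $\p m_x=\sum_y m_{x,y}m_y$. Define
\[
\Psi(\alpha\otimes x)=\alpha\cdot m_x .
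\]
Transitivity of the lifting function gives
\[
\p\Psi(\alpha\otimes x)=\p\alpha\cdot m_x+(-1)^{|\alpha|}\sum_y(\alpha\cdot m_{x,y})\cdot m_y=\Psi\p(\alpha\otimes x).
\]

Equivalently, $\Psi(\alpha\otimes x)=\chi_*(\alpha\times s_x)$, where $\chi(a,\gamma)=a\cdot q(\gamma)$. The point $\chi(a,\gamma)$ lies over $\ev(\gamma)$. So for $|x|=p$, Lemma~\ref{lem:D}(b) shows that $\chi$ is a map of pairs
\[
\chi:(F\times D_x,\,F\times D'_x)\longrightarrow(E_{X_p},E_{X_{p-1}}).
\]
In particular, $\Psi$ preserves the filtrations.

\smallskip
{\it Step 2. The first page.} The $p$-th quotient of the index filtration is $\bigoplus_{|x|=p}C_*(F)\otimes x$, with the differential of $C_*(F)$. On its homology, $\Psi$ induces the map
\[
[\alpha]\otimes x\longmapsto\chi_*\big([\alpha]\times[s_x]\big)=\pm\chi_*\big([\alpha]\times[B_x]\big)\in H_*(E_{X_p},E_{X_{p-1}}).
\]
The equality is Proposition~\ref{prop:degree}, and the sign depends only on $x$. Up to these signs, the map is thus the composition
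\begin{align*}
\bigoplus_{|x|=p}H_{*-p}(F)&\xrightarrow{\ \times[B_x]\ }\bigoplus_{|x|=p}H_*(F\times B_x,F\times S_x)\\
&\xrightarrow{\quad\chi_*\quad}\bigoplus_{|x|=p}H_*(E_{B_x},E_{S_x})\longrightarrow H_*(E_{X_p},E_{X_{p-1}}).
\end{align*}
The first arrow is an isomorphism by the K\"unneth formula, the second by Lemma~\ref{lem:trivialization} with $\delta_b=q(b)$, and the third by Lemma~\ref{lem:serre}(b).

So $\Psi$ is an isomorphism on the first page, and hence on all later pages. Both filtrations are finite, so $\Psi$ is also an isomorphism in homology.
\end{proof}

\begin{remark}
One may prefer to filter $X$ by the sets $W_p=\bigcup_{|x|\le p}W^u(x)$, granting that they are the skeleta of a CW decomposition with open cells $W^u(x)$. The same map $\Psi$ is an isomorphism on that first page too. It is filtered, because paths in $D_x$ end in $W_{|x|}$. Let $W'_p$ be $W_p$ with the critical points of index $p$ removed, so that $W'_p$ deformation retracts onto $W_{p-1}$. Step~2 then applies with $(W_p,W'_p)$ in place of $(X_p,X_{p-1})$, and its third arrow is an excision.
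\end{remark}

\section{Semi-free resolutions and invariance}\label{sec:resolutions}

Put $R=C_*(\Omega X)$. A left DG $R$-module is \emph{semi-free} if it is the union of submodules $0=T_{-1}\subset T_0\subset T_1\subset\cdots$ whose successive quotients are free on bases of cycles. A \emph{semi-free resolution} of $\Z$ is an $R$-linear quasi-isomorphism $T\to\Z$ with $T$ semi-free. Any two are homotopy equivalent as $R$-modules, and $\mathrm{Tor}_*^R(\cF,\Z)$ is defined as the homology of $\cF\otimes_RT$; see~\cite[\S2]{FHT}.

\begin{proof}[Proof of Corollary B]
As in~\cite[Chapter~3]{BDHO}, we apply the theorem to the space $P$ of paths starting at $\star$. It fibers over $X$ by the endpoint map, with fiber $\Omega X$ and with concatenation as lifting function. The left $R$-module $T_\Xi=C_*(X,\Xi;R)$ is semi-free by the index filtration. The quasi-isomorphism $\Psi:T_\Xi\to C_*(P)$ is $R$-linear by its formula. Since $P$ is contractible, composing with the augmentation $C_*(P)\to\Z$ makes $T_\Xi$ a semi-free resolution of $\Z$. This holds for every $\Xi$. The remaining claims follow from the identity $C_*(X,\Xi;\cF)=\cF\otimes_RT_\Xi$.
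\end{proof}

\end{document}
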